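\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Weak Bollob\'as Systems of Subspaces and Tuza's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D05, 15A75, 15A03}

\begin{abstract}
Tuza's inequality bounds the total weight of a weakly cross-intersecting
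system of sets. Its subspace version was recently proved for skew systems,
while the case of weak systems remained open. We show that it fails over every
field, that it becomes true when the weights are squared, and that no smaller
exponent works. For pairs of subspaces of dimensions $a$ and $b$, we construct
weak systems of size $\binom{2a+b}{2a}$ from polynomials in one variable.
The maximum size is therefore $\binom{a+b}{a}^{2-o(1)}$ as $b/a\to\infty$.
When $a=1$ we determine it exactly over the reals, and for infinitely many $b$
in each positive characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We start from a counting problem in linear algebra. Let $(A_i,B_i)$,
$1\le i\le m$, be pairs of subspaces of a vector space, with $\dim A_i=a$,
$\dim B_i=b$ and $A_i\cap B_i=0$. Suppose that
\begin{equation}\label{eq:weak}
A_i\cap B_j\ne0\quad\text{or}\quad A_j\cap B_i\ne0,\qquad\text{for all }i\ne j.
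\end{equation}
How large can $m$ be? Complementary coordinate subspaces give
$m=\binom{a+b}{a}$. For finite sets in place of subspaces, this is the right
answer up to a factor of at most $a+b+1$. We will see that for subspaces, $m$
can be almost the square of this number.

The problem comes from the two families theorem of Bollob\'as \cite{Bol}, which
gives $m\le\binom{a+b}{a}$ for sets when both intersections in \eqref{eq:weak}
are nonempty. Lov\'asz \cite{Lov} extended it to subspaces by exterior algebra.
His method also covers \emph{skew} systems, where one requires
$A_i\cap B_j\neq0$ only for $i<j$, see \cite{Fra}. Many other set-pair
inequalities have since been transferred to subspaces with the same bounds, see
\cite{Fur,Alo,SW} and the recent works \cite{WLLF,HW}. Scott and Wilmer
\cite[\S6]{SW} asked which further variations can be treated by exterior algebra.

\subsection*{Tuza's inequality}

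For sets, condition \eqref{eq:weak} was studied by Tuza \cite{Tuz87,Tuz89}, who
also allowed more than two parts. Let $(A_i^1,\dots,A_i^d)$ be tuples of pairwise
disjoint finite sets. Assume that for any $i\ne j$, there are $k\ne l$ with
$A_i^k\cap A_j^l\neq\emptyset$. Then
\begin{equation}\label{eq:tuza}
\sum_i\prod_{k=1}^d p_k^{|A_i^k|}\le1
\end{equation}
for every \emph{probability vector} $p$, by which we mean $p_k>0$ and
$\sum_kp_k=1$. For pairs of sets of sizes $a$ and $b$, it follows that
\begin{equation}\label{eq:tuza uniform}
m\le\frac{(a+b)^{a+b}}{a^ab^b}\le(a+b+1)\binom{a+b}{a}.
\end{equation}
Refer to \cite{KNPV} for lower bounds. The proof of \eqref{eq:tuza} colours the
ground set at random, and this has no evident meaning in a vector space.

\subsection*{Weak systems of subspaces}

Liu, Feng and Wu \cite{LFW} found another proof of \eqref{eq:tuza}, and extended
the inequality to skew systems of real subspaces. They also considered weak
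systems of subspaces (Definition \ref{def:weak} below), but left this case open,
noting that the uniform bound needed in their argument was not available.

Our first result settles this problem and gives the correct exponents.

\begin{thm}[optimal exponents, \S\ref{subsec:exponents}]\label{thm:exponents}
Let $\F$ be any field, $d\ge2$ and $\alpha_1,\dots,\alpha_d>0$. The inequality
\begin{equation}\label{eq:main}
\sum_i\prod_{k=1}^d p_k^{\,\alpha_k\dim A_i^k}\le1
\end{equation}
holds for all weak systems of $d$-tuples of subspaces over $\F$ and all
probability vectors $p$ if and only if $\alpha_k\ge2$ for every $k$. If some
$\alpha_k<2$, there is a fixed $p$ for which the left-hand side is unbounded.
\end{thm}

For pairs we can say more. Given a weak system $\cS=\{(A_i,B_i)\}$ and $x,y>0$, set
\[
Z(\cS;x,y)=\sum_i x^{\dim A_i}y^{\dim B_i}.
\]
For sets, \eqref{eq:tuza} says that $Z\le1$ whenever $x+y\le1$.

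\begin{thm}[weights of pairs, \S\ref{subsec:pairs}]\label{thm:pairs}
Let $\F$ be any field.

(1) If $\sqrt x+\sqrt y\le1$, then $Z(\cS;x,y)\le1$ for every weak system $\cS$
of pairs.

(2) If $\sqrt x+y>1$ or $x+\sqrt y>1$, then $\sup_{\cS}Z(\cS;x,y)=\infty$.
In particular, Tuza's sum $Z(\cS;p,1-p)$ is unbounded for every $p\in(0,1)$.
\end{thm}

\subsection*{The size of uniform systems}

Let $m_\F(a,b)$ be the largest $m$ in the problem at the beginning, over the
field $\F$. The weighted results are derived from the following estimates, with
the upper bound extended to $d$-tuples.

\begin{thm}[uniform systems, Theorems \ref{thm:upper}, \ref{thm:lower}]
\label{thm:uniform}
Set $r=\binom{a+b}{a}$. For any field $\F$, we have
\begin{equation}\label{eq:uniform}
\binom{2a+b}{2a}\le m_\F(a,b)\le r^2-r+1.
\end{equation}
If $\F$ is an ordered field, then $m_\F(a,b)\le r(r+1)/2$.
\end{thm}

The two sides of \eqref{eq:uniform} differ by a factor of at most
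$\binom{2a}{a}$, which is independent of $b$. Note that the lower bound equals
the number of coordinate pairs of dimensions $2a$ and $b$. Thus each dimension
of $A_i$ does the work of two elements of a set.

\begin{cor}[growth and exact values, \S\ref{subsec:cor}]\label{cor:growth}
Let $\F$ be any field.

(1) For fixed $a\ge1$, $m_\F(a,b)$ has order $b^{2a}$ as $b\to\infty$. Uniformly
in $a\geq1$,
\[
m_\F(a,b)=\binom{a+b}{a}^{2-o(1)}\qquad\text{as }b/a\to\infty.
\]

(2) The limit $\gamma_\F=\lim_k m_\F(k,k)^{1/k}$ exists, and
\[
6.854\ldots=\Big(\frac{1+\sqrt5}{2}\Big)^4\le\gamma_\F\le16.
\]

(3) If $\F$ is ordered, then $m_\F(1,b)=\binom{b+2}{2}$ for all $b$. If $\F$ has
positive characteristic and $q>1$ is a power of the characteristic, then
$m_\F(1,q)=q^2+q+1$.
\end{cor}

For sets, \eqref{eq:tuza uniform} shows that the order in (1) is $b^a$ and the
limit in (2) is $4$. We do not determine $\gamma_\F$, nor the behaviour of $Z$
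between the two regions in Theorem \ref{thm:pairs}.

\subsection*{Fooling-set matrices}

The case $a=1$ has been studied in communication complexity, in a different
language. A square matrix $(M_{ij})$ is a \emph{fooling-set matrix} if
$M_{ii}\ne0$ and $M_{ij}M_{ji}=0$ for $i\neq j$. The largest size of such a matrix
of rank at most $r$ is $m_\F(1,r-1)$, see Remark \ref{rem:fooling}.
Dietzfelbinger, Hromkovi\v{c} and Schnitger \cite{DHS} bounded this size by
$r^2$. Friesen, Hamed, Lee and Theis \cite{FHLT} constructed examples of size
$\binom{r+1}{2}$ in characteristic zero, and of size $r^2-r+1$ when $r-1$ is a
power of the characteristic.

The lower bounds in Corollary \ref{cor:growth} (3) are therefore due to
\cite{FHLT}. Our upper bounds show that their first construction is exactly
optimal over $\mathbb{Q}$ and $\R$, and that their second construction is exactly
optimal as well. Once translated into subspaces, their examples would also give
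the necessity of $\alpha_k\ge2$ in Theorem \ref{thm:exponents}.

The new point in our construction is the passage to arbitrary $a$. We do not take
a direct sum of $a$ systems of lines. We nest each system inside the previous
one, and when two pairs have no visible common vector, we find a common
hyperplane. This gives the lower bound in \eqref{eq:uniform} and the region in
Theorem \ref{thm:pairs} (2).

\subsection*{Organization}

In \S\ref{sec:2}, we define weak systems and record two ways to combine them.
In \S\ref{sec:3}, we bound their size by the trace form. The construction is
given in \S\ref{sec:4}. In \S\ref{sec:5}, we pass from uniform systems to
weighted inequalities and finish the proofs. The Appendix recalls the example of
\cite{FHLT} in positive characteristic, with a proof.

\section{Weak systems of subspaces}\label{sec:2}

In this section, we fix the terminology. All vector spaces are
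finite-dimensional over a field $\F$.

\subsection{Definitions}

\begin{defn}\label{def:weak}
(1) A \emph{weak system} (of $d$-tuples) in a vector space $V$ is a finite family
$\cS=\{(A_i^1,\dots,A_i^d)\}_{i\in I}$ of tuples of subspaces such that
\begin{itemize}
\item for each $i$, the sum $A_i^1+\dots+A_i^d$ is direct;
\item for any $i\ne j$, there are $k\ne l$ with $A_i^k\cap A_j^l\ne0$.
\end{itemize}
When $d=2$, we write the tuples as $(A_i,B_i)$, and the second condition is
\eqref{eq:weak}.

(2) The \emph{type} of a tuple is $(\dim A_i^1,\dots,\dim A_i^d)$. We call $\cS$
\emph{uniform} if all its tuples have the same type.

(3) For $x=(x_1,\dots,x_d)$ with $x_k>0$, the \emph{weight} of $\cS$ is
\[
Z(\cS;x)=\sum_{i\in I}\prod_{k=1}^dx_k^{\dim A_i^k}.
\]
\end{defn}

A subfamily of a weak system is a weak system. One may also permute the $d$
positions, append zero subspaces to all tuples, or extend the base field.

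\subsection{Combine weak systems}

\begin{lem}\label{lem:combine}
(1) Let $\cS=\{(A_i^k)_k\}_{i\in I}$ and $\cS'=\{(C_j^k)_k\}_{j\in J}$ be weak
systems of $d$-tuples in $V$ and $V'$. Then
\[
\cS\oplus\cS'=\big\{(A_i^k\oplus C_j^k)_k\big\}_{(i,j)\in I\times J}
\]
is a weak system in $V\oplus V'$, and $Z(\cS\oplus\cS';x)=Z(\cS;x)Z(\cS';x)$.

(2) Let $\dim V=n$. For $0\le a\le n$, let $\cS_a$ be a uniform weak system in
$V$ of type $(a,n-a)$. Then $\bigcup_a\cS_a$ is a weak system.
\end{lem}

\begin{proof}
(1) Two different indices differ in the first or in the second entry. The
required nonzero vector is then found in $V$ or in $V'$, respectively. The
weight is multiplicative since dimensions add.

(2) Take $(A,B)\in\cS_a$ and $(A',B')\in\cS_{a'}$ with $a'>a$. Then
$\dim A'+\dim B>n$, so $A'\cap B\ne0$.
\end{proof}

\begin{example}\label{exa:plane}
Take three distinct lines $\ell_1,\ell_2,\ell_3$ in $V=\F^2$. By Lemma
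\ref{lem:combine} (2), the pairs
\[
(0,V),\quad(\ell_1,\ell_2),\quad(\ell_2,\ell_3),\quad(\ell_3,\ell_1),\quad(V,0)
\]
form a weak system. Its weight at $(p,1-p)$ is
\[
(1-p)^2+3p(1-p)+p^2=1+p(1-p)>1.
\]
So the literal analogue of \eqref{eq:tuza} already fails in the plane.
\end{example}

\section{Upper bounds and the trace form}\label{sec:3}

In this section, we turn a uniform weak system into an orthonormal family of
rank-one operators, and bound the size of such a family.

\subsection{Reduction to vectors and functionals}

\begin{defn}
A \emph{fooling family} of size $m$ in a vector space $W$ consists of vectors
$u_i\in W$ and functionals $\varphi_i\in W^*$, $1\le i\le m$, such that
\begin{equation}\label{eq:fooling}
\varphi_i(u_i)=1,\qquad\varphi_i(u_j)\varphi_j(u_i)=0\quad\text{for }i\ne j.
\end{equation}
\end{defn}

\begin{rem}\label{rem:fooling}
Let $\dim W=r$. Up to scaling, a fooling family is the same as a uniform weak
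system $\{(\F u_i,\ker\varphi_i)\}$ in $W$ of type $(1,r-1)$. The matrix
$(\varphi_i(u_j))$ is a fooling-set matrix of rank at most $r$. Conversely, any
such matrix factors through $\F^r$, so it has this form after scaling its rows.
\end{rem}

The next proposition is the general position and exterior power argument of
Lov\'asz \cite{Lov}, in the tensor product form used by Alon \cite{Alo}.

\begin{prop}\label{prop:reduction}
Suppose $\F$ is infinite. A uniform weak system of type $(a_1,\dots,a_d)$ and
size $m$ gives a fooling family of size $m$ in a space of dimension
\begin{equation}\label{eq:multinomial}
r=\frac{(a_1+\dots+a_d)!}{a_1!\cdots a_d!}.
\end{equation}
\end{prop}

\begin{proof}
Let $V$ be the ambient space, and set $n_k=a_k+\dots+a_d$. Fix $1\le k<d$ and
write $T_i^k=A_i^{k+1}\oplus\dots\oplus A_i^d$.

We choose a linear map $\pi_k:V\to\F^{n_k}$ whose restriction to
$A_i^k\oplus T_i^k$ is an isomorphism for every $i$. For each $i$, this asks that
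a nonzero polynomial in the entries of $\pi_k$ does not vanish. Since $\F$ is
infinite, the $m$ conditions can be met together.

Let $u_i^k$ and $v_i^k$ be the wedge products of bases of $\pi_k(A_i^k)$ and
$\pi_k(T_i^k)$, respectively. Identify $\bigwedge^{n_k}\F^{n_k}$ with $\F$. Since
$u_i^k\wedge v_i^k\neq0$, we can scale $v_i^k$ to make this product $1$. Define
\[
\varphi_i^k:\textstyle\bigwedge^{a_k}\F^{n_k}\to\F,\qquad
\varphi_i^k(u)=u\wedge v_i^k.
\]
If $0\ne v\in A_j^k\cap A_i^l$ with $l>k$, then $\pi_k(v)\ne0$ because $\pi_k$ is
injective on $A_j^k$. This vector lies in both $\pi_k(A_j^k)$ and $\pi_k(T_i^k)$.
Hence
\begin{equation}\label{eq:vanish}
A_j^k\cap A_i^l\ne0\text{ for some }l>k\quad\Longrightarrow\quad
\varphi_i^k(u_j^k)=0.
\end{equation}

Now set
\[
W=\bigotimes_{k=1}^{d-1}{\textstyle\bigwedge^{a_k}}\F^{n_k},\qquad
u_i=\bigotimes_ku_i^k,\qquad\varphi_i=\bigotimes_k\varphi_i^k.
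\]
Then $\dim W=\prod_k\binom{n_k}{a_k}=r$ and $\varphi_i(u_i)=1$. For $i\ne j$,
the left-hand side of \eqref{eq:vanish} holds for some $k$, after possibly
exchanging $i$ and $j$. This gives \eqref{eq:fooling}.
\end{proof}

\subsection{Bound the fooling families}

The operators below are linearly independent, which gives the bound $m\le r^2$ of
\cite{DHS}. To sharpen it, we find a second subspace of $\End(W)$ that is almost
transversal to their span. Similar devices appear in Gerzon's bound for
equiangular lines (see \cite{LS}) and in Blokhuis's bound for two-distance sets
\cite{Blo}.

\begin{prop}\label{prop:fooling}
Let $(u_i,\varphi_i)_{1\le i\le m}$ be a fooling family in a space $W$ of
dimension $r\geq 1$.

(1) We have $m\le r^2-r+1$.

(2) If $\F$ is ordered, then $m\le r(r+1)/2$.
\end{prop}

\begin{proof}
We may assume $m\ge1$. Write $u\otimes\varphi$ for the operator
$w\mapsto\varphi(w)u$, and let $P_i=u_i\otimes\varphi_i$. By \eqref{eq:fooling},
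\begin{equation}\label{eq:orthonormal}
\tr(P_iP_j)=\varphi_i(u_j)\varphi_j(u_i)=\delta_{ij}.
\end{equation}
Thus the span $E\subset\End(W)$ of the $P_i$ has dimension $m$, and every $X\in E$
satisfies $X=\sum_j\tr(XP_j)P_j$.

(1) Consider the $r$-dimensional space $U=\{u_1\otimes\varphi\mid\varphi\in W^*\}$.
Suppose that $X=u_1\otimes\varphi$ lies in $E$. Then
\[
X=\sum_j\varphi(u_j)\varphi_j(u_1)\,P_j.
\]
Compose both sides with $\varphi_1$. Using \eqref{eq:orthonormal}, we obtain
\[
\varphi=\varphi_1\circ X
=\sum_j\varphi(u_j)\,\varphi_j(u_1)\varphi_1(u_j)\,\varphi_j
=\varphi(u_1)\varphi_1.
\]
Hence $E\cap U=\F P_1$, and $m+r-1=\dim(E+U)\le r^2$.

(2) By \eqref{eq:orthonormal}, $\tr(X^2)>0$ for every nonzero $X\in E$. Fix a
basis of $W$. For a nonzero skew-symmetric matrix $X$, we have
$\tr(X^2)=-\sum_{k,l}X_{kl}^2<0$. So $E$ meets the space of skew-symmetric
matrices only at zero, and $m\le r^2-r(r-1)/2$.
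\end{proof}

\begin{thm}\label{thm:upper}
A uniform weak system of type $(a_1,\dots,a_d)$ has size at most $r^2-r+1$, where
$r$ is given by \eqref{eq:multinomial}. Over an ordered field, its size is at
most $r(r+1)/2$.
\end{thm}

\begin{proof}
If $\F$ is finite, we first extend it to an infinite field. Ordered fields are
already infinite. Then apply Propositions \ref{prop:reduction} and
\ref{prop:fooling}.
\end{proof}

\section{Weak systems from polynomials}\label{sec:4}

In this section, we prove the lower bound in Theorem \ref{thm:uniform}. The field
is arbitrary. Let $V_n\subset\F[z]$ be the space of polynomials of degree less
than $n$, so $\dim V_n=n$ and $V_0=0$.

\subsection{A decomposition of polynomial spaces}

\begin{defn}
Fix $n\ge1$. For integers $s,t\ge0$ with $s+t\le n-1$, let
\[
e_{s,t}=z^s(z-1)^t\in V_n.
\]
We attach to it three subspaces of $V_n$:
\[
L_{s,t}=z^sV_t,\qquad M_{s,t}=(z-1)^{t+1}V_s,\qquad
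R_{s,t}=z\,e_{s,t}V_{n-1-s-t}.
\]
\end{defn}

After division by $e_{s,t}$, these become spaces of rational functions with poles
only at $1$, $0$ and $\infty$, respectively. So the next lemma is a form of the
partial fraction expansion.

\begin{lem}\label{lem:decomp}
We have $V_n=\F e_{s,t}\oplus L_{s,t}\oplus M_{s,t}\oplus R_{s,t}$. In particular,
\[
H_{s,t}=L_{s,t}\oplus M_{s,t}\oplus R_{s,t}
\]
is a hyperplane in $V_n$.
\end{lem}

\begin{proof}
The four dimensions are $1$, $t$, $s$ and $n-1-s-t$, whose sum is $n$. It remains
to check independence. Suppose
\[
c\,e_{s,t}+z^sf+(z-1)^{t+1}g+z\,e_{s,t}h=0,
\]
where $c\in\F$, $f\in V_t$, $g\in V_s$ and $h\in V_{n-1-s-t}$. The first three
terms have degree at most $s+t$, so $h=0$. Then $z^s$ divides $(z-1)^{t+1}g$, and
hence divides $g$. Since $g\in V_s$, we get $g=0$. Finally, the coefficient of
$z^{s+t}$ gives $c=0$, and so $f=0$.
\end{proof}

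The following lemma compares two of these decompositions.

\begin{lem}[three cases]\label{lem:three}
Let $(s,t)\neq(s',t')$, with $s+t\le n-1$ and $s'+t'\le n-1$. After possibly
exchanging the two pairs, one of the following holds.
\begin{enumerate}
\item[(a)] $e_{s',t'}\in L_{s,t}$.
\item[(b)] $e_{s',t'}\in M_{s,t}$.
\item[(c)] Every polynomial in $V_n$ divisible by $e_{s',t'}$ lies in $R_{s,t}$.
\end{enumerate}
\end{lem}

\begin{proof}
By divisibility and degrees, we have the implications
\begin{align*}
s'\ge s\ \text{ and }\ s'+t'<s+t&\quad\Longrightarrow\quad\text{(a)},\\
t'>t\ \text{ and }\ s'+t'\le s+t&\quad\Longrightarrow\quad\text{(b)},\\
s'>s\ \text{ and }\ t'\ge t&\quad\Longrightarrow\quad\text{(c)}.
\end{align*}
If $s'=s$, we may assume $t'<t$, and (a) holds. Otherwise we may assume $s'>s$.
If $t'\ge t$, then (c) holds. If $s'+t'<s+t$, then (a) holds. In the remaining
case $t>t'$ and $s+t\le s'+t'$, so (b) holds with the two pairs exchanged.
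\end{proof}

In all three cases $e_{s',t'}\in H_{s,t}$. Thus the pairs $(\F e_{s,t},H_{s,t})$
form a weak system of size $\binom{n+1}{2}$. This recovers, over any field, the
size obtained in \cite{FHLT} in characteristic zero.

\begin{example}
For $n=3$, the six pairs are as follows.
\[
\begin{array}{c|c|c}
(s,t)&e_{s,t}&\text{basis of }H_{s,t}\\ \hline
(0,0)&1&z,\ z^2\\
(1,0)&z&z-1,\ z^2\\
(0,1)&z-1&1,\ z(z-1)\\
(2,0)&z^2&z-1,\ z(z-1)\\
(1,1)&z(z-1)&z,\ (z-1)^2\\
(0,2)&(z-1)^2&1,\ z
\end{array}
\]
\end{example}

\subsection{Nest the decompositions}

Case (c) says more than $e_{s',t'}\in R_{s,t}$. The extra information allows us
to split $R_{s,t}$ again, and to move a part of it from $B$ to $A$.

\begin{thm}\label{thm:lower}
For all $a,b\ge0$, there is a uniform weak system $\cS_{a,b}$ in $V_{a+b}$ of type
$(a,b)$ and size $\binom{2a+b}{2a}$.
\end{thm}

\begin{proof}
We index the system by
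\[
I_{a,b}=\Big\{(s_1,t_1,\dots,s_a,t_a)\in\mathbb{Z}_{\ge0}^{2a}\Bigm|
\sum_k(s_k+t_k)\le b\Big\},
\]
which has $\binom{2a+b}{2a}$ elements. We use induction on $a$, for all $b$ at
once. When $a=0$, take the single pair $(0,V_b)$. Now let $a\ge1$ and $n=a+b$.

\textbf{Step 1}. Define the pairs.

Write $w\in I_{a,b}$ as $w=(s,t,v)$, where $s+t\le b\le n-1$ and
$v\in I_{a-1,b-s-t}$. Let $(A_v,B_v)$ be the corresponding pair of
$\cS_{a-1,b-s-t}$. It satisfies $A_v\oplus B_v=V_{n-1-s-t}$. We set
\begin{equation}\label{eq:recursion}
A_w=\F e_{s,t}\oplus z\,e_{s,t}A_v,\qquad
B_w=L_{s,t}\oplus M_{s,t}\oplus z\,e_{s,t}B_v.
\end{equation}
Multiplication by $z\,e_{s,t}$ is an isomorphism from $V_{n-1-s-t}$ onto
$R_{s,t}$. By Lemma \ref{lem:decomp}, the sums in \eqref{eq:recursion} are direct
and $A_w\oplus B_w=V_n$. Moreover, $\dim A_w=a$ and $\dim B_w=b$. We record two
properties which are immediate from \eqref{eq:recursion}:
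\begin{equation}\label{eq:two properties}
e_{s,t}\text{ divides every element of }A_w,\qquad B_w\subset H_{s,t}.
\end{equation}

It remains to verify \eqref{eq:weak} for two different indices $w=(s,t,v)$ and
$w'=(s',t',v')$.

\textbf{Step 2}. The case $(s,t)=(s',t')$.

Here $v\ne v'$ are indices of the same system $\cS_{a-1,b-s-t}$. By induction,
$A_v\cap B_{v'}$ or $A_{v'}\cap B_v$ contains a nonzero polynomial. Its product
with $z\,e_{s,t}$ lies in $A_w\cap B_{w'}$ or $A_{w'}\cap B_w$.

\textbf{Step 3}. The case $(s,t)\neq(s',t')$.

Apply Lemma \ref{lem:three}, exchanging $w$ and $w'$ if necessary. In cases (a)
and (b), the polynomial $e_{s',t'}$ lies in $A_{w'}\cap B_w$.

In case (c), the first property in \eqref{eq:two properties}, applied to $w'$,
gives $A_{w'}\subset R_{s,t}\subset H_{s,t}$. The second property gives
$B_w\subset H_{s,t}$. Since
\[
\dim A_{w'}+\dim B_w=n>\dim H_{s,t},
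\]
we again have $A_{w'}\cap B_w\ne0$.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together prove Theorem
\ref{thm:uniform}.

\begin{rem}
Fix $a$ and let $b\to\infty$. The best direct sum
$\cS_{1,b_1}\oplus\dots\oplus\cS_{1,b_a}$ with $\sum b_k=b$ has size asymptotic to
$b^{2a}/(2a^2)^a$, while $\cS_{a,b}$ has size asymptotic to $b^{2a}/(2a)!$.
So nesting gains a factor of order $(e^2/2)^a/\sqrt a$.
\end{rem}

\section{From uniform systems to weighted inequalities}\label{sec:5}

In this section, we prove Theorems \ref{thm:exponents}, \ref{thm:pairs} and
Corollary \ref{cor:growth}.

\subsection{The inequality with squared weights}

Summing the bound of Theorem \ref{thm:upper} over all types loses a factor equal
to the number of types. The standard tensor power trick removes this factor.

\begin{prop}\label{prop:squared}
For every weak system $\cS$ of $d$-tuples and every probability vector $p$, we
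have $Z(\cS;p_1^2,\dots,p_d^2)\le1$.
\end{prop}

\begin{proof}
In any weak system, the tuples of a given type $(a_1,\dots,a_d)$ form a uniform
weak system. By Theorem \ref{thm:upper}, their total weight is at most
\[
\bigg(\frac{(a_1+\dots+a_d)!}{a_1!\cdots a_d!}\,
p_1^{a_1}\cdots p_d^{a_d}\bigg)^2\le1,
\]
where the last inequality is the multinomial theorem.

Suppose that all subspaces in $\cS$ have dimension at most $D$. The direct sum of
$N$ copies of $\cS$ has at most $(ND+1)^d$ types. By Lemma \ref{lem:combine} (1),
\[
Z(\cS;p_1^2,\dots,p_d^2)^N\le(ND+1)^d.
\]
Take $N$-th roots and let $N\to\infty$.
\end{proof}

\subsection{Weights of the polynomial systems}\label{subsec:pairs}

By Lemma \ref{lem:combine} (2), the union of the $\cS_{a,b}$ with $a+b=n$ is a
weak system in $V_n$. Its weight is
\[
Z_n(x,y)=\sum_{a+b=n}\binom{2a+b}{2a}x^ay^b.
\]
For $n=2$, this is the system of Example \ref{exa:plane}.

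\begin{prop}\label{prop:growth}
Given $x,y>0$, let $\rho>0$ be the unique solution of $\sqrt{\rho x}+\rho y=1$.
Then
\[
\limsup_{n\to\infty}Z_n(x,y)^{1/n}\ge1/\rho.
\]
\end{prop}

\begin{proof}
We have $\rho y<1$ and $\rho x=(1-\rho y)^2$. Summing first over $b$, we obtain
\[
\sum_{n\ge0}Z_n(x,y)\rho^n=\sum_{a\ge0}\frac{(\rho x)^a}{(1-\rho y)^{2a+1}}
=\sum_{a\ge0}\frac{1}{1-\rho y}=\infty.
\]
So the power series with coefficients $Z_n(x,y)$ has radius of convergence at
most $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
(1) Let $p=\sqrt x$. Then $0<p<1$ and $y\le(1-p)^2$. Since $Z$ is nondecreasing
in $y$, Proposition \ref{prop:squared} applies.

(2) If $\sqrt x+y>1$, then $\rho<1$ in Proposition \ref{prop:growth}, so
$Z_n(x,y)$ is unbounded. If $x+\sqrt y>1$, we exchange the two subspaces in every
pair. The last statement holds because $\sqrt p>p$.
\end{proof}

\subsection{Optimal exponents}\label{subsec:exponents}

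\begin{proof}[Proof of Theorem \ref{thm:exponents}]
If all $\alpha_k\ge2$, then $p_k^{\alpha_k}\le p_k^2$, and \eqref{eq:main} follows
from Proposition \ref{prop:squared}.

Conversely, after permuting the positions, assume $\alpha_1<2$. For small
$\varepsilon>0$, choose a probability vector with $p_1=\varepsilon$ and
$p_2\ge1-2\varepsilon$. Set $x=p_1^{\alpha_1}$ and $y=p_2^{\alpha_2}$. Then
\[
\sqrt x+y\ge\varepsilon^{\alpha_1/2}+(1-2\varepsilon)^{\alpha_2}
=1+\varepsilon^{\alpha_1/2}-O(\varepsilon).
\]
Since $\alpha_1/2<1$, we can fix $\varepsilon$ so that this exceeds $1$. By
Theorem \ref{thm:pairs} (2), there are weak systems of pairs with $Z(\cS;x,y)$
arbitrarily large. Append $d-2$ zero subspaces to each pair. The left-hand side
of \eqref{eq:main} for the resulting system equals $Z(\cS;x,y)$.
\end{proof}

\subsection{Growth and exact values}\label{subsec:cor}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
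(1) Let $r=\binom{a+b}{a}$. We have
\[
\binom{2a+b}{2a}\binom{2a}{a}=\binom{2a+b}{a}\binom{a+b}{a}\ge r^2.
\]
Thus \eqref{eq:uniform} gives $4^{-a}r^2\le m_\F(a,b)\le r^2$. The first statement
follows. Since $r\ge(1+b/a)^a$, we also have
\[
2-\frac{\log4}{\log(1+b/a)}\le\frac{\log m_\F(a,b)}{\log r}\le2
\]
for $b\geq1$, which gives the second statement.

(2) By Lemma \ref{lem:combine} (1),
\begin{equation}\label{eq:supermult}
m_\F(a+a',b+b')\ge m_\F(a,b)\,m_\F(a',b').
\end{equation}
So the limit exists by Fekete's lemma. It is at most $16$, since
$m_\F(k,k)\le\binom{2k}{k}^2$. By \eqref{eq:supermult}, the symmetry
$m_\F(a,b)=m_\F(b,a)$ and Theorem \ref{thm:lower},
\[
m_\F(k,k)\ge\max_{a+b=k}m_\F(a,b)^2\ge\Big(\frac{Z_k(1,1)}{k+1}\Big)^2.
\]
The solution of $\sqrt\rho+\rho=1$ is $\rho=\big(\frac{1+\sqrt5}{2}\big)^{-2}$.
Proposition \ref{prop:growth} now gives $\gamma_\F\ge\rho^{-2}$.

(3) When $a=1$, we have $r=b+1$. Over an ordered field, the lower and upper bounds
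in Theorem \ref{thm:uniform} both equal $\binom{b+2}{2}$. For $b=q$, the upper
bound $r^2-r+1=q^2+q+1$ is attained by Proposition \ref{prop:charp} below.
\end{proof}

\appendix

\section{The extremal example in positive characteristic}

The following example is due to Friesen, Hamed, Lee and Theis \cite{FHLT}, who
describe it by a linear recurrence. We restate it in terms of subspaces.

\begin{prop}[\cite{FHLT}]\label{prop:charp}
Suppose that $\F$ has positive characteristic, and $q>1$ is a power of the
characteristic. Then $m_\F(1,q)\ge q^2+q+1$.
\end{prop}

\begin{proof}
Set $N=q^2+q+1$. Consider the algebra $W=\F[z]/(z^{q+1}+z+1)$, with basis
$1,z,\dots,z^q$. Both $z$ and $z+1=-z^{q+1}$ are units in $W$. We have
\[
z^q=-1-\frac1z=-\frac{z+1}{z},\qquad z^{q^2}=-1-\frac{1}{z^q}=-\frac{1}{z+1},
\]
so $z^N=z\cdot z^q\cdot z^{q^2}=1$. Let $H$ be the span of $z,\dots,z^q$, and set
\[
A_k=\F z^k,\qquad B_k=z^kH,\qquad k\in\mathbb{Z}/N\mathbb{Z}.
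\]
Then $A_k\cap B_k=0$. To verify \eqref{eq:weak}, it suffices to show that
$z^k\in H$ or $z^{N-k}\in H$ whenever $0<k<N$.

Since $z^{j(q+1)+i}=(-1)^jz^i(z+1)^j$, we have
\begin{equation}\label{eq:inH}
z^{j(q+1)+i}\in H\qquad\text{if }i\ge1,\ j\ge0,\ i+j\le q.
\end{equation}
Write $k=j(q+1)+i$ with $0\le i\le q$, and suppose \eqref{eq:inH} does not apply
to $k$. If $i=0$, then $1\le j\le q$ and $N-k=(q-j)(q+1)+1$, so \eqref{eq:inH}
applies to $N-k$. If $i\ge1$, then $j\le q-1$ and $i+j\ge q+1$. In this case
\[
N-k=(q-j-1)(q+1)+(q+2-i),\qquad(q-j-1)+(q+2-i)\le q,
\]
so \eqref{eq:inH} again applies to $N-k$.
\end{proof}

\end{document}
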